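\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{\mathsf{SL}}
\DeclareMathOperator{\GL}{\mathsf{GL}}
\DeclareMathOperator{\PSL}{\mathsf{PSL}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Kb}{\mathbb K}
\newcommand{\Hb}{\mathbb H}
\newcommand{\Usf}{\mathsf U}
\newcommand{\Hc}{\mathcal H}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[Cusped Hitchin representations are Borel Anosov]
{A short proof that cusped Hitchin representations are Borel Anosov}
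\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Canary, Zhang and Zimmer that Hitchin
representations of geometrically finite Fuchsian groups are irreducible and Borel
Anosov. We obtain the contracting norm from one integral over the thick part of each
geodesic, so no model for the limit map in a cusp is needed. From positivity we use
only that certain unipotent matrices have nonzero superdiagonal entries. Along the way
we reprove their dynamical characterization of cusped Anosov representations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we give a self-contained proof that Hitchin representations of
geometrically finite Fuchsian groups are Borel Anosov. This is due to Labourie
\cite{Lab} for closed surface groups, to Labourie and McShane \cite{LM} for convex
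cocompact groups, and to Canary, Zhang and Zimmer \cite{CZZ} in general. In the
presence of cusps the base of the flat bundle is not compact, so contraction depends on
the choice of a norm. Much of the proof in \cite{CZZ} is spent choosing a norm over the
cusps and estimating the flow there. Our main observation is that a suitable norm can
be written down using only the part of each geodesic which lies outside the cusps.

\medskip

We first recall the definitions from \cite{CZZ}. Let $\Gamma\subset\PSL(2,\Rb)$ be
\emph{geometrically finite}, that is, discrete, finitely generated and non-elementary,
and let $\Lambda$ be its limit set. The geodesic flow $\phi_t$ acts on the set $\Usf$
of vectors $v\in T^1\Hb^2$ whose forward and backward endpoints $v^+,v^-$ lie in
$\Lambda$. Fix $o\in\Hb^2$, and write $\gamma_n\to x$ when
$\gamma_n o\to x\in\Lambda$.

Let $\Kb$ be $\Rb$ or $\mathbb C$, let $1\le k\le d-1$, and let
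$\rho:\Gamma\to\SL(d,\Kb)$ be a representation. A continuous $\rho$-equivariant map
\[
\xi=(\xi^k,\xi^{d-k}):\Lambda\to\Gr_k(\Kb^d)\times\Gr_{d-k}(\Kb^d)
\]
is \emph{transverse} if $\xi^k(x)\oplus\xi^{d-k}(y)=\Kb^d$ for $x\neq y$. It is
\emph{strongly dynamics preserving} if $\gamma_n\to x$ and $\gamma_n^{-1}\to y$ imply
that $\rho(\gamma_n)V\to\xi^k(x)$ for every $k$-plane $V$ transverse to
$\xi^{d-k}(y)$. By a \emph{family of norms} we mean norms $\norm{\cdot}_v$ on $\Kb^d$
which vary continuously with $v\in\Usf$ and satisfy
$\norm{\rho(\gamma)X}_{\gamma v}=\norm{X}_v$. Equivalently, it is a continuous norm on
the flat bundle over $\Gamma\backslash\Usf$. The representation $\rho$ is
\emph{$P_k$-Anosov}, with \emph{limit map} $\xi$, if $\xi$ is continuous, equivariant
and transverse, and there are a family of norms and $C,c>0$ with
\begin{equation}\label{eq:anosov}
\frac{\norm{Y}_{\phi_tv}}{\norm{Z}_{\phi_tv}}\le Ce^{-ct}\frac{\norm{Y}_v}{\norm{Z}_v}
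\end{equation}
for all $v\in\Usf$, $t\ge0$, $Y\in\xi^k(v^+)$ and nonzero $Z\in\xi^{d-k}(v^-)$.

\begin{theorem}[{\cite[Theorem 1.2]{CZZ}}]\label{thm:char}
A continuous, $\rho$-equivariant, transverse map $\xi$ is a $P_k$-Anosov limit map for
$\rho$ if and only if it is strongly dynamics preserving. There is at most one such
map.
\end{theorem}

A unipotent upper triangular matrix is \emph{totally positive} if each of its minors
is positive, apart from those which vanish on all upper triangular matrices. Following
Fock and Goncharov \cite{FG}, a tuple $(F_1,\dots,F_m)$ of complete flags in $\Rb^d$ is
\emph{positive} if, in some basis with $b_i\in F_1^i\cap F_m^{d-i+1}$, there are such
matrices $u_2,\dots,u_{m-1}$ with $F_j=u_{m-1}\cdots u_jF_m$ for $1<j<m$. A
representation $\rho:\Gamma\to\SL(d,\Rb)$ is \emph{Hitchin} if there is a continuous
$\rho$-equivariant map $\xi$ from $\Lambda$ to the space of complete flags which takes
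cyclically ordered tuples to positive tuples. The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.4]{CZZ}}]\label{thm:main}
Let $\Gamma$ be geometrically finite and let $\rho:\Gamma\to\SL(d,\Rb)$ be Hitchin,
with positive map $\xi$. Then $\rho$ is irreducible and is $P_k$-Anosov for every
$1\le k\le d-1$. In addition:
\begin{enumerate}
\item Its $P_k$-Anosov limit map is $(\xi^k,\xi^{d-k})$.
\item The image of a parabolic element is $\pm u$, where $u$ is unipotent and has a
single Jordan block.
\item The image of a hyperbolic element is loxodromic, that is, its eigenvalues have
distinct moduli.
\end{enumerate}
\end{theorem}

The proof has three steps. First, if $\rho$ is Hitchin, then an orbit segment which
starts and ends in the thick part is represented, in bounded frames, by a diagonal
matrix. Conjugating one unipotent matrix by it shows that the ratios of consecutive
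entries tend to zero with the length of the segment. Second, this decay is
automatically exponential, because a cusp excursion of length $t$ winds about $e^{t/2}$
times around the cusp. Third, we integrate an arbitrary norm along the flow, against a
cutoff supported in the thick part and a log-concave weight. A two-case inequality
shows that the result satisfies \eqref{eq:anosov} everywhere. The last two steps also
prove Theorem \ref{thm:char}.

\subsection*{Comparison with earlier proofs:}
In \cite{CZZ}, each cusp is modelled on a representation of $\SL(2,\Rb)$. The authors
build canonical norms from these models, prove that the limit map is asymptotic to the
model at each parabolic point, and transfer contraction from the model by a limiting
argument. They also use nesting and convergence properties of positive quadruples, and
the general position of positive tuples. None of this is needed below. In exchange, we
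say nothing about canonical norms, and we do not treat the stability theorem
\cite[Theorem 1.3]{CZZ}, for whose proof they are used.

The closest work to ours is that of Zhu and Zimmer \cite{ZZ}, who proved a version of
Theorem \ref{thm:char} for relatively hyperbolic groups. The plan of first obtaining
exponential decay on the thick part, and then fitting a norm to it, is theirs.
Proposition \ref{prop:thick} is their thick part estimate in our setting, where their
growth theorem for cusp groups reduces to Lemma \ref{lem:powers}. They define the norm
piecewise on each cusp excursion, interpolating between its two ends, and this
construction has been adapted in \cite{KO,WYZ}. Proposition \ref{prop:norm} replaces
it, and the case analysis which goes with it, by one formula. We have not seen this
formula elsewhere, but its ingredients are classical. Summing along orbits is the usual
way to build adapted metrics (see \cite{Gou}), and the inequality we use for
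log-concave weights is total positivity of order two (see \cite{Kar}).

Lemma \ref{lem:returns} is a form of a standard argument, which appears in
\cite[Sections 4 and 6]{CZZ} and is traced there to Tsouvalas \cite{Tso}. Contraction
properties of positive maps have been established for general $\Theta$-positive
representations in \cite{GLW,Yao,FTWZ}, using the theory of positive semigroups. Here
we need only the condition on triples in Lemma \ref{lem:H}, which is Labourie's
Property (H) \cite{Lab}.

\section{Preliminaries}

In this section we collect three elementary lemmas. We write $a\asymp b$ if $a/b$ is
bounded above and below by positive constants. The standard norm on $\Kb^d$ is
$\abs{\cdot}$, and $\norm{g}$ is the operator norm of a matrix $g$.

\subsection{Return sequences}
Let $\pi:\Usf\to\Hb^2$ be the basepoint map. We use the following standard facts about
Fuchsian groups (see \cite{Bea}). The limit set is infinite, $\Gamma$ acts minimally on
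it, and $\Gamma$ acts freely and properly on $\Usf$. If $\gamma_n\to x$ and
$\gamma_n^{-1}\to y$, then $\gamma_nz\to x$ for all $z\in\Lambda-\{y\}$.

A \emph{return sequence} consists of $v_n,w_n\in\Usf$, $t_n\in\Rb$ and
$\gamma_n\in\Gamma$ such that
\[
\phi_{t_n}v_n=\gamma_nw_n,\qquad v_n\to v\in\Usf,\qquad w_n\to w\in\Usf,\qquad
t_n\to+\infty.
\]
Since $\gamma_no$ is a bounded distance from $\pi(\phi_{t_n}v_n)$, and
$\gamma_n^{-1}o$ is a bounded distance from $\pi(\phi_{-t_n}w_n)$, we then have
$\gamma_n\to v^+$, $\gamma_n^{-1}\to w^-$ and $t_n=\dist(o,\gamma_no)+O(1)$.

\begin{lemma}\label{lem:exist}
If $\gamma_n\to x$ and $\gamma_n^{-1}\to y$, then a tail of $\{\gamma_n\}$ belongs to a
return sequence.
\end{lemma}

\begin{proof}
Choose $a\ne x$ and $b\neq y$ in $\Lambda$, so that $\gamma_nb\to x$ and
$\gamma_n^{-1}a\to y$. For large $n$, let $v_n$ be tangent to the geodesic from $a$ to
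$\gamma_nb$, and $w_n$ to the geodesic from $\gamma_n^{-1}a$ to $b$, in each case at
the point nearest to $o$. Both sequences converge, and $\gamma_nw_n=\phi_{t_n}v_n$ for
some $t_n$. As $\pi(\gamma_nw_n)\to x=\lim v_n^+$, we have $t_n\to+\infty$.
\end{proof}

\subsection{The thick part}
Geometric finiteness provides a $\Gamma$-invariant, locally finite family $\Hc$ of
disjoint closed horodisks, one at each parabolic fixed point, with the following
property (see \cite[Chapter 10]{Bea}). Call $v\in\Usf$ \emph{thick} if $\pi(v)$ is not
in the interior of any $H\in\Hc$. Then the set of thick vectors is closed and equals
$\Gamma K$ for a compact set $K\subset\Usf$. The stabilizer of each $H\in\Hc$ is
generated by a parabolic element.

Given $T>0$, a \emph{$T$-step} is an orbit segment from a thick vector $v$ to
$\phi_tv$, where $t$ is the least number with $t\ge T$ and $\phi_tv$ thick. Any orbit
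segment with thick ends is a concatenation of $T$-steps followed by one segment of
length less than $T$.

\begin{lemma}\label{lem:step}
Fix $T>0$. If a $T$-step of length $t>T$ runs from $v\in K$ to $\gamma w$, where
$w\in K$, then
\[
\gamma=\alpha^n\beta\qquad\text{and}\qquad e^{t/2}\asymp 1+\abs{n}
\]
for some $n\in\mathbb Z$, some parabolic $\alpha\in\Gamma$ and some $\beta\in\Gamma$.
Here $\alpha$ and $\beta$ lie in a finite set, and neither this set nor the implied
constants depend on the step.
\end{lemma}

\begin{proof}
For $T\le s<t$ the point $\pi(\phi_sv)$ lies inside a single $H\in\Hc$, and
$\pi(\phi_tv)\in\partial H$. There are finitely many possibilities for $H$, since it
meets the compact set $\pi(\phi_TK)$. A generator $\alpha$ of its stabilizer acts
cocompactly on $\partial H$, so $\gamma o$ is a bounded distance from some
$\alpha^no$. Hence $\beta=\alpha^{-n}\gamma$ lies in a finite set and
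$t=\dist(o,\alpha^no)+O(1)$. Finally,
$\sinh\frac12\dist(o,\alpha^no)=\abs{n}\sinh\frac12\dist(o,\alpha o)$.
\end{proof}

\subsection{Singular values}
Let $\sigma_1(g)\ge\dots\ge\sigma_d(g)$ be the singular values of $g\in\GL(d,\Kb)$, and
set
\[
\delta(g)=\frac{\sigma_{k+1}(g)}{\sigma_k(g)}
=\frac{\norm{\wedge^{k-1}g}\,\norm{\wedge^{k+1}g}}{\norm{\wedge^kg}^2}.
\]
Multiplying $g$ on either side by elements of a compact subset of $\GL(d,\Kb)$ changes
$\delta(g)$ by a bounded factor.

\begin{lemma}\label{lem:powers}
If $\delta(g^n)\to0$ as $n\to+\infty$, then $\delta(g^n)=O(1/n)$.
\end{lemma}

\begin{proof}
By the Jordan normal form, every invertible matrix $S$ satisfies
$\norm{S^n}\asymp\mu^nn^m$ for some $\mu>0$ and some integer $m$. So $\delta(g^n)$ is
also comparable to an expression of this form. It can tend to zero only if $\mu<1$, or
if $\mu=1$ and $m\le-1$.
\end{proof}

\section{Limit maps and return sequences}

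In this section we express the strongly dynamics preserving condition in terms of the
flow. Fix $\rho$, a continuous equivariant transverse map $\xi=(\xi^k,\xi^{d-k})$, and
any family of norms $\abs{\cdot}_v$. (A partition of unity on $\Gamma\backslash\Usf$
produces one, even one given by inner products.) For $v\in\Usf$ and $t\geq0$, let
\[
\kappa(v,t)=\sup\left\{\frac{\abs{Y}_{\phi_tv}\abs{Z}_v}{\abs{Y}_v\abs{Z}_{\phi_tv}}:
0\ne Y\in\xi^k(v^+),\ 0\neq Z\in\xi^{d-k}(v^-)\right\}.
\]
This function is $\Gamma$-invariant and bounded on compact sets, and
$\kappa(v,s+t)\le\kappa(v,s)\kappa(\phi_sv,t)$. Inequality \eqref{eq:anosov} for this
family of norms says that $\kappa(v,t)\le Ce^{-ct}$.

Let $E=\langle e_1,\dots,e_k\rangle$ and $E'=\langle e_{k+1},\dots,e_d\rangle$. A
\emph{frame} at $v$ is an element $g\in\GL(d,\Kb)$ with $gE=\xi^k(v^+)$ and
$gE'=\xi^{d-k}(v^-)$. Given a return sequence, continuity and transversality let us
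choose frames $g_n$ at $v_n$ and $h_n$ at $w_n$ which converge to frames $g$ at $v$ and
$h$ at $w$. Since $\gamma_nw_n^\pm=v_n^\pm$, we have
\begin{equation}\label{eq:block}
\rho(\gamma_n)=g_nD_nh_n^{-1},\qquad\text{where}\quad
D_n=\begin{pmatrix}A_n&0\\0&B_n\end{pmatrix}
\end{equation}
preserves $E$ and $E'$.

\begin{lemma}\label{lem:returns}
For a return sequence, the following are equivalent:
\begin{enumerate}
\item[(a)] $\kappa(v_n,t_n)\to0$.
\item[(b)] $\norm{A_n^{-1}}\norm{B_n}\to0$.
\item[(c)] $\rho(\gamma_n)V\to\xi^k(v^+)$ for every $k$-plane $V$ transverse to
$\xi^{d-k}(w^-)$.
\end{enumerate}
If they hold, then $\kappa(v_n,t_n)\asymp\delta(\rho(\gamma_n))$, and
$\rho(\gamma_n)^{-1}W\to\xi^{d-k}(w^-)$ for every $(d-k)$-plane $W$ transverse to
$\xi^k(v^+)$.
\end{lemma}

\begin{proof}
Uniformly in $X\in\Kb^d$, we have $\abs{g_nX}_{v_n}\asymp\abs{X}$ and
$\abs{g_nX}_{\phi_{t_n}v_n}=\abs{h_nD_n^{-1}X}_{w_n}\asymp\abs{D_n^{-1}X}$. Hence
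$\kappa(v_n,t_n)\asymp\norm{A_n^{-1}}\norm{B_n}$, so (a) and (b) are equivalent.

A plane $V$ is transverse to $\xi^{d-k}(w^-)$ exactly when $h^{-1}V$ is the graph of
some $f\in\Hom(E,E')$. Then, for large $n$, $h_n^{-1}V$ is the graph of a map $f_n$,
where $f_n\to f$, and $g_n^{-1}\rho(\gamma_n)V$ is the graph of
\[
L_n(f_n):=B_nf_nA_n^{-1}.
\]
So (c) says that $L_n(f_n)\to0$ for every such $V$. The linear operator $L_n$ has norm
$\norm{A_n^{-1}}\norm{B_n}$, so (b) implies (c). Conversely, apply (c) to planes whose
maps $f$ form a basis of $\Hom(E,E')$. The corresponding maps $f_n$ converge to this
basis, so $\norm{L_n}\to0$.

If (b) holds, then $\delta(\rho(\gamma_n))\asymp\delta(D_n)=\norm{A_n^{-1}}\norm{B_n}$
for large $n$. The last claim follows from the same computation with graphs of maps
$f:E'\to E$, on which $D_n^{-1}$ acts by $f\mapsto A_n^{-1}fB_n$.
\end{proof}

By Lemma \ref{lem:exist}, $\xi$ is strongly dynamics preserving if and only if these
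conditions hold for every return sequence. We record one consequence for parabolic
elements.

\begin{lemma}\label{lem:parabolic}
If $\xi$ is strongly dynamics preserving and $\alpha\in\Gamma$ is parabolic, then every
eigenvalue of $\rho(\alpha)$ has modulus one.
\end{lemma}

\begin{proof}
Let $p$ be the fixed point of $\alpha$. Let $W_+$ and $W_-$ be the sums of the
generalized eigenspaces of $\wedge^k\rho(\alpha)$ for the eigenvalues of largest and of
smallest modulus. The $k$-planes $V$ transverse to $\xi^{d-k}(p)$ are dense, so for one
of them $\wedge^kV$ has a nonzero component in $W_+$. As
$\rho(\alpha)^nV\to\xi^k(p)$, it follows that $\wedge^k\xi^k(p)\subset W_+$. Using
$\alpha^{-1}$ gives $\wedge^k\xi^k(p)\subset W_-$. So all eigenvalues of
$\wedge^k\rho(\alpha)$ have the same modulus. Since $0<k<d$, the same is true of
$\rho(\alpha)$, which has determinant one.
\end{proof}

\section{Construction of a contracting norm}

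In this section we prove Theorem \ref{thm:char}. We keep the notation of the previous
section, and begin with orbit segments whose ends are thick.

\begin{proposition}\label{prop:thick}
If $\xi$ is strongly dynamics preserving, then there are $C,c>0$ such that
\begin{equation}\label{eq:thick}
\kappa(v,t)\le Ce^{-ct}\qquad
\text{whenever $t\geq 0$ and both $v$ and $\phi_tv$ are thick.}
\end{equation}
\end{proposition}

\begin{proof}
There are $T,C_0>0$ such that
\[
\kappa(v,t)\le\min\{\tfrac12,\,C_0\,\delta(\rho(\gamma))\}\qquad
\text{if } v,w\in K,\ t\ge T\text{ and }\phi_tv=\gamma w.
\]
Otherwise, counterexamples with $T=C_0=n$ would have a subsequence which is a return
sequence and contradicts Lemma \ref{lem:returns}.

If $\alpha$ is parabolic, then Lemmas \ref{lem:exist} and \ref{lem:returns} show that
$\delta(\rho(\alpha)^n)\to0$ as $n\to\pm\infty$. So
$\delta(\rho(\alpha)^n)=O(1/(1+\abs{n}))$ by Lemma \ref{lem:powers}. Lemma
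\ref{lem:step} now gives $C_1$ such that every $T$-step from $v$ to $\phi_tv$ satisfies
\[
\kappa(v,t)\le\min\{\tfrac12,\,C_1e^{-t/2}\}.
\]
(Taking $C_1\ge e^{T/2}$ covers the steps with $t=T$.) For a small enough $c>0$, the
right side is at most $e^{-ct}$ for all $t\ge0$. Cutting an arbitrary segment with
thick ends into $T$-steps and a remainder, we obtain \eqref{eq:thick} with
$C=e^{cT}\sup_{K\times[0,T]}\kappa$.
\end{proof}

The next proposition takes care of all remaining segments, including those on
geodesics which go into a cusp and never come back.

\begin{proposition}\label{prop:norm}
If \eqref{eq:thick} holds, then some family of norms satisfies \eqref{eq:anosov}, with
the same exponent $c$.
\end{proposition}

\begin{proof}
Let $\chi(v)=\min\{1,\dist(\pi(v),\bigcup\Hc)\}$, with $\chi=1$ if there are no cusps.
This function is continuous and $\Gamma$-invariant, and it vanishes on vectors which
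are not thick. It is positive somewhere on every orbit, since no complete geodesic lies
in a horodisk.

By discreteness, $M(r)=\max\{\norm{\rho(\gamma)^{-1}}:\dist(o,\gamma o)\le r\}$ is
finite. Every locally bounded function on $\Rb$ lies below a convex one, so we may
choose a convex function $\psi:\Rb\to\Rb$ with $\psi(t)\ge t^2+2\log M(2\abs{t})$. Set
$\omega=e^{-\psi}$. For $Y\in\xi^k(v^+)$ and $Z\in\xi^{d-k}(v^-)$, define
\begin{equation}\label{eq:norm}
\norm{Y+Z}_v^2=\int_{\Rb}\omega(t)\,\chi(\phi_tv)
\left(e^{2ct}\abs{Y}_{\phi_tv}^2+\abs{Z}_{\phi_tv}^2\right)dt.
\end{equation}

We check that this is a family of norms. Let $v$ range over a compact set and let
$\abs{t}$ be large. If $\chi(\phi_tv)\ne0$, then $\phi_tv=\gamma w$ with $w\in K$ and
$\dist(o,\gamma o)\le2\abs{t}$, so
$\abs{X}_{\phi_tv}=\abs{\rho(\gamma)^{-1}X}_w=O(M(2\abs t)\abs X)$. The integrand is
therefore at most a constant times $e^{2c\abs{t}-t^2}(\abs Y^2+\abs Z^2)$. By dominated
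convergence, \eqref{eq:norm} is finite and continuous. It is equivariant by
construction, and it is a norm because $\chi$ is positive somewhere on the orbit of
$v$.

Now fix $v$, $Y$, $Z$ and $s\ge0$, and put
\[
p(t)=\chi(\phi_tv)\,e^{2ct}\abs{Y}^2_{\phi_tv},\qquad
q(t)=\chi(\phi_tv)\abs{Z}^2_{\phi_tv}.
\]
A change of variable gives
\[
\norm{Y}_{\phi_sv}^2=e^{-2cs}\int\omega(t-s)p(t)\,dt,\qquad
\norm{Z}_{\phi_sv}^2=\int\omega(t-s)q(t)\,dt.
\]
We have two inequalities:
\begin{align*}
p(t)q(r)&\le C^2p(r)q(t)&&\text{if }t\ge r,\\
\omega(t-s)\omega(r)&\le\omega(t)\omega(r-s)&&\text{if }t\le r.
\end{align*}
The first is \eqref{eq:thick} if $\phi_rv$ and $\phi_tv$ are thick, and otherwise both
of its sides vanish. The second is the convexity of $\psi$. Thus, for all $t$ and $r$,
\[
\omega(t-s)p(t)\,\omega(r)q(r)\le
C^2\,\omega(r)p(r)\,\omega(t-s)q(t)+\omega(t)p(t)\,\omega(r-s)q(r).
\]
Integrating over $(t,r)\in\Rb^2$ yields
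\[
e^{2cs}\norm{Y}_{\phi_sv}^2\norm{Z}_v^2\le(C^2+1)\norm{Y}_v^2\norm{Z}_{\phi_sv}^2,
\]
which is \eqref{eq:anosov} with constant $\sqrt{C^2+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
A strongly dynamics preserving map is an Anosov limit map by Propositions
\ref{prop:thick} and \ref{prop:norm}. Conversely, if \eqref{eq:anosov} holds for some
family of norms, then every return sequence satisfies Lemma \ref{lem:returns}(a) for
that family, so $\xi$ is strongly dynamics preserving.

For uniqueness, let $\gamma_n\to x$ and $\gamma_n^{-1}\to y$. By Lemma
\ref{lem:returns}, $\xi^k(x)=\lim\rho(\gamma_n)V$ and
$\xi^{d-k}(y)=\lim\rho(\gamma_n)^{-1}W$ for all $V$ and $W$ in open dense sets. Every
point of $\Lambda$ occurs as such an $x$ and as such a $y$, so $\rho$ determines $\xi$.
\end{proof}

\section{Hitchin representations}

In this section we prove Theorem \ref{thm:main}. Let $\rho$ be Hitchin, with positive
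map $\xi$. Define flags $F_\pm$ by $F_+^i=\langle e_1,\dots,e_i\rangle$ and
$F_-^i=\langle e_{d-i+1},\dots,e_d\rangle$, and let $N$ be the group of unipotent upper
triangular matrices. Recall that $u\mapsto uF_-$ is a homeomorphism from $N$ onto the
open set of flags transverse to $F_+$. An element $u\in N$ has a single Jordan block
exactly when $(u-I)^{d-1}\neq0$, that is, when $u_{i,i+1}\ne0$ for all $i$.

We say that $g\in\GL(d,\Rb)$ is \emph{adapted} to $(x,y)$ if $gF_+=\xi(x)$ and
$gF_-=\xi(y)$. The next lemma is our only use of positivity.

\begin{lemma}\label{lem:H}
Let $x,y,z\in\Lambda$ be distinct. Then $\xi(x)$ and $\xi(y)$ are transverse. If $g$ is
adapted to $(x,y)$, then $\xi(z)=guF_-$ for some $u\in N$ with $u_{i,i+1}\neq0$ for all
$i$.
\end{lemma}

\begin{proof}
One of $(x,z,y)$ and $(y,z,x)$ is cyclically ordered, which gives transversality.
Likewise one of $(x,z,y)$ and $(x,y,z)$ is cyclically ordered. So there is a unipotent
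element $m$, totally positive in some basis, which fixes $\xi(x)$ and carries one of
$\xi(y),\xi(z)$ to the other. Both $m$ and $m^{-1}$ have a single Jordan block, so one
of $g^{-1}m^{\pm1}g$ is the required $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{The Anosov property.}
Take a return sequence, and choose $g_n\to g$ adapted to $(v_n^+,v_n^-)$ and
$h_n\to h$ adapted to $(w_n^+,w_n^-)$. These are frames for every $k$, so the matrix
$D_n$ in \eqref{eq:block} is diagonal, say $D_n=\diag(a_{n,1},\dots,a_{n,d})$.

Pick $z\in\Lambda-\{v^+,v^-\}$ and write $\xi(z)=guF_-$ as in Lemma \ref{lem:H}. For
large $n$ we have $\xi(z)=g_nu_nF_-$, where $u_n\in N$ and $u_n\to u$. Since
$\gamma_n^{-1}z\to w^-$,
\[
(D_n^{-1}u_nD_n)F_-=h_n^{-1}\xi(\gamma_n^{-1}z)\longrightarrow h^{-1}\xi(w^-)=F_-.
\]
So $D_n^{-1}u_nD_n\to I$. The $(i,i+1)$ entry of this matrix is
$(u_n)_{i,i+1}\,a_{n,i+1}/a_{n,i}$, and $u_{i,i+1}\ne0$. Therefore
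\begin{equation}\label{eq:ratios}
a_{n,i+1}/a_{n,i}\to0\qquad\text{for all }1\le i\le d-1.
\end{equation}
This gives Lemma \ref{lem:returns}(b) for every $k$. Hence $(\xi^k,\xi^{d-k})$ is
strongly dynamics preserving. By Theorem \ref{thm:char}, $\rho$ is $P_k$-Anosov and
this is its limit map.

\medskip\noindent
\emph{Hyperbolic elements.}
If $\gamma$ is hyperbolic and $g$ is adapted to its attracting and repelling fixed
points $(\gamma^+,\gamma^-)$, then $D=g^{-1}\rho(\gamma)g$ is diagonal. Apply
\eqref{eq:ratios} with $\gamma_n=\gamma^n$, with $v_n=w_n$ a fixed vector along the
axis, and with $g_n=h_n=g$. Then $D_n=D^n$, so the entries of $D$ have strictly
decreasing moduli.

\medskip\noindent
\emph{Parabolic elements.}
Let $\alpha$ be parabolic with fixed point $p$, pick $y\in\Lambda-\{p\}$, and let $g$
be adapted to $(p,y)$. The matrix $g^{-1}\rho(\alpha)g$ is upper triangular, so it
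equals $uD$ with $u\in N$ and $D=\diag(\epsilon_1,\dots,\epsilon_d)$. By Lemma
\ref{lem:parabolic}, each $\epsilon_i$ is $\pm1$. Now
\[
\xi(\alpha y)=guF_-\qquad\text{and}\qquad\xi(\alpha^2y)=g(uDuD^{-1})F_-.
\]
The $(i,i+1)$ entry of $uDuD^{-1}\in N$ is $u_{i,i+1}(1+\epsilon_i/\epsilon_{i+1})$,
and it is nonzero by Lemma \ref{lem:H} applied to $(p,y,\alpha^2y)$. So
$u_{i,i+1}\ne0$ and $\epsilon_i=\epsilon_{i+1}$ for all $i$. Thus
$\rho(\alpha)=\pm gug^{-1}$, and $u$ has a single Jordan block.

\medskip\noindent
\emph{Irreducibility.}
Let $W\subset\Rb^d$ be invariant. For each $j$, the set on which
$x\mapsto\dim(W\cap\xi^j(x))$ is largest is closed and $\Gamma$-invariant. By
minimality this function is constant. Let $\gamma$ be hyperbolic, and conjugate $\rho$
so that $\xi(\gamma^\pm)=F_\pm$. As $\rho(\gamma)$ is diagonal with distinct entries,
$W=\langle e_i:i\in J\rangle$ for some $J\subset\{1,\dots,d\}$.

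Pick $z\in\Lambda-\{\gamma^+,\gamma^-\}$, and write $\xi(z)=uF_-$ as in Lemma
\ref{lem:H}. If $i\in J$, then
\[
\dim(W\cap F_+^i)+\dim(W\cap\xi^{d-i+1}(z))
=\dim(W\cap F_+^i)+\dim(W\cap F_-^{d-i+1})=\dim W+1.
\]
So $W$ contains the line $F_+^i\cap\xi^{d-i+1}(z)=\Rb\,ue_i$. If $i>1$, then
$u_{i-1,i}\ne0$, so $i-1\in J$. Replacing $\gamma$ by $\gamma^{-1}$ reverses the basis,
and shows that $i+1\in J$ if $i<d$. Hence $W=0$ or $W=\Rb^d$.
\end{proof}

\section{A further consequence}

In this section, which is not needed for Theorems \ref{thm:char} and \ref{thm:main}, we
note that the same lemmas give the remaining assertions of \cite[Theorem 1.1]{CZZ}. Let
$\lambda_1\ge\dots\ge\lambda_d$ denote the moduli of the eigenvalues, and let
$\ell(\gamma)$ be the translation length of $\gamma$.

\begin{corollary}
If $\rho:\Gamma\to\SL(d,\Kb)$ is $P_k$-Anosov, then there are $a,b>0$ such that
\[
\frac1a\dist(o,\gamma o)-b\le\log\frac{\sigma_k}{\sigma_{k+1}}(\rho(\gamma))
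\le\log\frac{\sigma_1}{\sigma_d}(\rho(\gamma))\le a\dist(o,\gamma o)+b
\]
for all $\gamma\in\Gamma$. Consequently,
$\ell(\gamma)/a\le\log\frac{\lambda_k}{\lambda_{k+1}}(\rho(\gamma))\le a\ell(\gamma)$,
and the orbit $\Gamma o$ is quasi-isometrically embedded in the symmetric space of
$\SL(d,\Kb)$. The image of a parabolic element has elliptic semisimple part and
nontrivial unipotent part.
\end{corollary}

\begin{proof}
Every sequence of distinct elements has a subsequence which belongs to a return
sequence. So it suffices to show, along each return sequence, that
$\delta(\rho(\gamma_n))=O(e^{-ct_n})$ and $\log\norm{\rho(\gamma_n)}=O(t_n)$. The first
bound follows from \eqref{eq:anosov} and Lemma \ref{lem:returns}.

For the second, shrink the horodisks and enlarge $K$ so that it contains all $v_n$ and
$w_n$. By Lemma \ref{lem:parabolic},
$\norm{\rho(\alpha)^m}=O((1+\abs{m})^{d-1})$ for each parabolic $\alpha$. So, by Lemma
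\ref{lem:step}, the element $\gamma$ of a $1$-step of length $t$ satisfies
$\log\norm{\rho(\gamma)}=O(t)$. Cutting into $1$-steps writes $\gamma_n$ as a product
of such elements and one element of a finite set, which proves the bound.

The eigenvalue estimate follows on applying the inequalities to $\gamma^n$ and letting
$n\to\infty$. The displacement of $g$ in the symmetric space is comparable to
$\log\frac{\sigma_1}{\sigma_d}(g)$, which gives the quasi-isometric embedding. The last
claim follows from Lemma \ref{lem:parabolic}, since the powers of the image of a
parabolic element are unbounded.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bea} A. Beardon, \emph{The geometry of discrete groups}, Graduate Texts in
Mathematics 91, Springer, 1983.

\bibitem{CZZ} R. Canary, T. Zhang and A. Zimmer, \emph{Cusped Hitchin representations
and Anosov representations of geometrically finite Fuchsian groups}, Adv. Math.
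\textbf{404} (2022), 108439.

\bibitem{FTWZ} X. Flamm, N. Tholozan, T. Wang and T. Zhang, \emph{Positive
representations over real closed fields}, arXiv:2601.05102.

\bibitem{FG} V. Fock and A. Goncharov, \emph{Moduli spaces of local systems and higher
Teichm\"uller theory}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{103} (2006),
1--211.

\bibitem{Gou} N. Gourmelon, \emph{Adapted metrics for dominated splittings}, Ergodic
Theory Dynam. Systems \textbf{27} (2007), 1839--1849.

\bibitem{GLW} O. Guichard, F. Labourie and A. Wienhard, \emph{Positivity and
representations of surface groups}, arXiv:2106.14584.

\bibitem{Kar} S. Karlin, \emph{Total positivity, Vol. I}, Stanford University Press,
1968.

\bibitem{KO} D. M. Kim and H. Oh, \emph{Relatively Anosov groups: finiteness, measure
of maximal entropy, and reparameterization}, arXiv:2404.09745.

\bibitem{Lab} F. Labourie, \emph{Anosov flows, surface groups and curves in projective
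space}, Invent. Math. \textbf{165} (2006), 51--114.

\bibitem{LM} F. Labourie and G. McShane, \emph{Cross ratios and identities for higher
Teichm\"uller--Thurston theory}, Duke Math. J. \textbf{149} (2009), 279--345.

\bibitem{Tso} K. Tsouvalas, \emph{Anosov representations, strongly convex cocompact
groups and weak eigenvalue gaps}, arXiv:2008.04462.

\bibitem{WYZ} T. Wang, Z. Yao and T. Zhang, \emph{Geometric finiteness in paracomplex
hyperbolic spaces}, arXiv:2609.07628.

\bibitem{Yao} Z. Yao, \emph{Critical exponent rigidity for $\Theta$-positive
representations}, arXiv:2505.17559.

\bibitem{ZZ} F. Zhu and A. Zimmer, \emph{Relatively Anosov representations via flows I:
theory}, arXiv:2207.14737.

\end{thebibliography}

\end{document}
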